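\documentclass[aps,prd,amsmath,amssymb,amsfonts,eqsecnum]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\Kx}{K_{\rm ext}}
\newcommand{\Lie}{{\cal L}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Equations of motion and gravitational radiation of extended bodies:\\
the strong equivalence principle at all orders below the fifth post-Newtonian}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Using the relaxed Einstein equations, we bound the effect of internal structure on a slowly evolving system of $N$ bodies of size at most $s$ and separation of order $r$. We compare two systems with the same masses, positions, velocities and external field. If the bodies are non-spinning, and the geometry around each is spherical apart from tidal distortion, the accelerations agree to relative order $(s/r)^5$. For bodies of arbitrary shape they agree to relative order $(s/r)^2$. The emitted waves obey the same bounds up to a logarithm, and both exponents are optimal. The proof uses no series expansion, regularization or matter model, and it allows strong internal gravity. Applied to the post-Newtonian (PN) series of an isolated system, it shows that structure-dependent terms of $n$PN order that scale as $s^k$ cancel, or are coordinate effects, whenever $n+k<5$ (or $n+k<2$ for arbitrary shapes). For spherical bodies this covers every divergent and every size-independent term through 4.5PN order. It extends the 2PN result of Mitchell and Will, and it answers for such bodies a question raised by Will at 3PN order.
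\end{abstract}

\maketitle

\section{Introduction and Summary}
\label{intro}

In general relativity a self-gravitating body is expected to move like any other body of the same mass, until its spin or its deformation becomes important. This is the part of the Strong Equivalence Principle (SEP) that concerns motion. It is the reason why neutron stars and black holes in a binary may be modelled as point masses.

The principle is far from manifest in a post-Newtonian (PN) calculation. For bodies of mass $m$, size $s$ and separation $r$, the ratio of the acceleration to its Newtonian value contains terms
\be
C_{nk}\left(\frac{m}{r}\right)^n\left(\frac{s}{r}\right)^k ,
\label{terms}
\ee
possibly multiplied by logarithms, whose coefficients depend on the internal structure. Terms with $k<0$ grow as the bodies shrink, and terms with $k=0$ compete with the point-mass terms. Which of them survive?

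Direct calculations with extended bodies have answered this at low orders. Kopeikin \cite{kopeikin} found no structure dependence for spherical bodies at 2PN order. Mitchell and Will \cite{MW} allowed any reflection-symmetric shape. Using virial relations and a redefinition of the masses, they showed that the 2PN terms with $k=-1$ and $k=-5/2$ cancel, and they left the other scalings open. More recently, Will \cite{will25} reported that an unfinished 3PN calculation had produced 40 distinct structure coefficients with $k=0$, even for spherical bodies. He asked whether they cancel, and noted that the negative powers of $s$ had not been examined at that order.

There are good reasons to expect cancellation. Damour's effacement argument \cite{damour83} places the first structure dependence of compact bodies at 5PN order, as does power counting in the effective field theory of point particles \cite{GR}. Itoh and Futamase \cite{IF} and Itoh \cite{itoh09} obtained structure-independent equations at 3PN and 3.5PN order from surface integrals in a strong-field point-particle limit. Matched expansions determine the motion of a small body in an external spacetime \cite{TH,GW,MPU}, and Harte \cite{harte} has given exact laws of motion in terms of an effective metric and effective moments. Will's concern, however, is that a point-particle limit or a regularization might discard the very terms in question. The matter has practical weight, because such terms would be confused with the 5PN tidal effects that are used to measure the neutron-star equation of state.

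In this paper we estimate the structure dependence as a whole, instead of computing it term by term. We replace the interior of each body by a standard weak-field shell, leaving the exterior geometry exactly as it was. The body's structure then survives only in a small residual stress. We subtract the relaxed Einstein equations of two systems prepared in this way, and show that any bound on the difference of their fields improves itself until it reaches the size of the residual quadrupole. For non-spinning bodies with the same masses, positions and velocities, in the same external field, the result is
\be
\frac{|{\bf a}'_A-{\bf a}_A|}{m/r^2}\le {\rm const}\times q\left(\frac{s}{r}\right)^2 .
\label{main}
\ee
Here $q$ is the fractional departure of a body's field from the Schwarzschild field at distance $s$. Thus $q=1$ for an arbitrary shape, and $q=(s/r)^3$ for a body distorted only by tides. The emitted waveform obeys the same relative bound, up to a logarithm. The radius $s$ need only enclose the body, so for neutron stars and black holes the bound is $(m/r)^{5-\nu}$ for every $\nu>0$.

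It follows that the structure dependence of the term (\ref{terms}) cancels, or can be removed by a change of coordinates, whenever
\be
n+k<2\quad\mbox{(arbitrary shape)},\qquad
n+k<5\quad\mbox{(spherical up to tides)}.
\label{range}
\ee
The first range contains every negative power of $s$ at 2PN order, for any number of bodies and without reflection symmetry. The second contains every term with $k\le0$ at 3PN, 3.5PN, 4PN and 4.5PN order, including radiation reaction and tails.

The 5PN threshold is the one Damour anticipated. What is new here, to our knowledge, is the error bound (\ref{main}) for solutions of the full equations, and with it a derivation beyond 3.5PN order that takes no point-particle limit. Several ingredients are borrowed. Surface integrals for the motion go back to Einstein, Infeld and Hoffmann \cite{EIH}, artificial interiors are used in numerical relativity \cite{stuff}, and Gralla \cite{gralla} has stressed the value of comparing two bodies of equal mass. The bound is conditional on the slow-motion and local-sphericity assumptions stated below. In passing to the PN series of an isolated system we also make the usual assumption that its tail integrals exist order by order.

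Section \ref{sec:basic} states the assumptions and constructs the standard interiors. Section \ref{sec:arb} compares systems of arbitrary bodies, and Sec.~\ref{sec:nonspin} specializes to non-spinning bodies of given mass. Section \ref{sec:PN} treats the radiation and the PN series, and Sec.~\ref{sec:concl} concludes. Supporting calculations are in three Appendices.

\section{Basic Equations and Assumptions}
\label{sec:basic}

\subsection{Scales and notation}

We set $G=c=1$ and take the orbital scale as the unit of length. The masses are of order $\epsilon\ll1$ and the velocities of order $\epsilon^{1/2}$. A {\em system} is a family of spacetimes labelled by $\epsilon$, and all constants are independent of $\epsilon$. Overdots denote derivatives with respect to the orbital time $\bar t=\epsilon^{1/2}t$.

Let ${\bf z}_A(\bar t)$, $A=1,\dots,N$, be smooth reference worldlines whose mutual distances exceed $6$. They may be thought of as the Newtonian orbits. Put ${\bf y}_A={\bf x}-{\bf z}_A$ and $y_A=|{\bf y}_A|$; we drop the label $A$ when only one body is involved. Body $A$ lies in the tube $y_A<s$. We write
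\be
s=\epsilon^\sigma\quad\left(\tfrac12<\sigma<1\right),\qquad
\kappa=\epsilon/s,\qquad L=\ln(1/\epsilon).
\ee
The parameter $\kappa$ is a positive power of $\epsilon$, and $sL\ll\epsilon^{1/2}L\ll\kappa$.

Fix a smooth step function $\theta(u)$, equal to $0$ for $u\le1$ and to $1$ for $u\ge2$. Let $\psi_A=1-\theta(y_A)$ and $\Xi=1-\theta(|{\bf x}|/{\cal R})$, where ${\cal R}$ is fixed and so large that $\Xi=1$ wherever some $\psi_A\ne0$. We work in a fixed ball containing the support of $\Xi$, during a fixed interval of $\bar t$ containing $0$. The assumptions are made on a slightly larger ball and interval than the conclusions.

Near a body, fields vary in space on the scale of the distance to it, and vary slowly in the comoving frame. To express this, define
\be
\varrho=\min\left(1,\;s+\min_A y_A\right),\qquad
D=\epsilon^{-1/2}\partial_t+\sum_A\psi_A\,\dot{\bf z}_A\cdot\nabla ,
\ee
and write
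\be
f\lesssim F\quad\mbox{if}\quad
|\varrho^j\nabla^jD^lf|\le C_{jl}F\quad\mbox{for all }j,l\ge0 .
\ee
In particular, $f\lesssim F$ implies $\partial_tf\lesssim\epsilon^{1/2}F/\varrho$. For a function of time alone, the notation bounds all derivatives with respect to $\bar t$.

In harmonic coordinates the field $h^{\alpha\beta}=\eta^{\alpha\beta}-\sqrt{-g}\,g^{\alpha\beta}$ satisfies \cite{PW}
\be
\partial_\beta h^{\alpha\beta}=0,\qquad
\Box h^{\alpha\beta}=-16\pi\tau^{\alpha\beta},\qquad
\tau^{\alpha\beta}=(-g)T^{\alpha\beta}+\frac{\Lambda^{\alpha\beta}}{16\pi},\qquad
\partial_\beta\tau^{\alpha\beta}=0 .
\label{relaxed}
\ee
We need to know only that $\Lambda^{\alpha\beta}$ is a sum of terms $h\,\partial\partial h$ and $\partial h\,\partial h$ with coefficients smooth in $h$. All our arguments have finitely many steps, so it is enough that the field equations hold up to errors $\lesssim\epsilon^j$ with a sufficiently large fixed $j$. We omit such errors. The results therefore apply to truncated series as well as to exact solutions.

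\subsection{Assumptions}

The assumptions refer only to the geometry outside the bodies.

{\bf A. Slow motion.} Outside the tubes $y_A<s$ the spacetime is vacuum, the coordinates are harmonic, and
\be
h^{\alpha\beta}\lesssim\epsilon/\varrho .
\label{hbound}
\ee

{\bf B. Shape.} For $s\le y_A\le3$ there are comoving coordinates
\be
\hat t=t+\epsilon^{1/2}a_A(\bar t)-\epsilon^{1/2}\dot{\bf z}_A\cdot{\bf y}_A+\xi^0,\qquad
\hat x^i=y_A^i+\xi^i,\qquad a_A\lesssim1,\quad \xi^\alpha\lesssim\epsilon .
\label{chart}
\ee
In them we write $g=g_S+\gamma$, where $g_S$ is the Schwarzschild metric, in isotropic form, with a constant mass $M_A$ of order $\epsilon$. We assume that
\be
\gamma\lesssim q\kappa\quad\mbox{for }s\le y_A\le5s ,
\label{shape}
\ee
where $q$ is a power of $\epsilon$ with $s^3\le q\le1$.

For $q=1$, assumption B follows from A with $a_A=\xi^\alpha=0$, so it places no restriction on the bodies. The terms $a_A$ and $\xi^\alpha$ allow for time dilation, Lorentz contraction, precession, and the PN displacement from the reference worldline.

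To state the last assumption, let $\hat r=|\hat{\bf x}|$. Let $Q[\gamma]$ denote the linearized energy and angular momentum of $\gamma$, measured on a sphere of constant $\hat t$ and $\hat r$ (Appendix \ref{app:mass}).

{\bf C. Non-spinning body of mass $M_A$.} With $s_1=(qs^2)^{1/5}$,
\be
\gamma\lesssim\epsilon\,y_A^2+\frac{q\epsilon s^2}{y_A^3}\quad\mbox{for }s\le y_A\le3,
\qquad Q[\gamma]=O(q\epsilon s^2)\quad\mbox{at }\hat r=2s_1 .
\label{nospin}
\ee

The two terms in the first bound are the tidal field and the body's quadrupole field, and they are equal at $y_A=s_1$. This is the standard form of the metric in the local rest frame of a non-spinning body \cite{TH}. The second condition says that $M_A$ is the body's total mass, including binding energy, and that its spin is negligible.

We call a body {\em spherical up to tides} if C holds with $q=s^3$. The first bound is then simply $\gamma\lesssim\epsilon y_A^2$. The known local metrics of non-rotating stars and black holes have this form \cite{TP,poisson21}; Appendix \ref{app:star} recalls why.

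\subsection{Standard interiors}
\label{sec:fill}

Multiplying $\xi^\alpha$ by $\theta(y_A/s)$ extends the comoving coordinates through the tube. Let $\hat\eta$ be their Minkowski metric. Differentiating Eq.~(\ref{chart}) gives $\hat\eta-\eta\lesssim\epsilon/\varrho$, because the terms linear in the velocity cancel. For $\hat r\le4s$ we now replace the metric by
\be
g=\hat\eta+\theta(\hat r/s)\,(g_S-\hat\eta)+\theta(\hat r/s-2)\,\gamma .
\label{fill}
\ee
The new metric obeys Eq.~(\ref{hbound}) everywhere and coincides with the old one for $\hat r\ge4s$. Its stress-energy tensor, defined by Einstein's equations, is
\be
T^{\alpha\beta}=\sum_A\left({\cal T}_A^{\alpha\beta}+\Theta_A^{\alpha\beta}\right),\qquad
{\cal T}_A^{\alpha\beta}\lesssim\epsilon/s^3,\qquad
\Theta_A^{\alpha\beta}\lesssim q\epsilon/s^3 .
\label{T}
\ee
Here ${\cal T}_A$ describes a static spherical shell in $s\le\hat r\le2s$, and the residual stress $\Theta_A$ is confined to $3s\le\hat r\le4s$. No energy condition is needed for either.

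The shell has a coordinate-free description. Consider the geodesics that leave the central worldline $\hat r=0$ orthogonally. Let $\ell$ be arc length along them, $n^\alpha$ their unit tangent, and $u^\alpha$ the four-velocity of the center, parallel transported along them. Then
\be
{\cal T}_A^{\alpha\beta}=e(\ell)\,u^\alpha u^\beta+p_r(\ell)\,n^\alpha n^\beta
+p_t(\ell)\,(g^{\alpha\beta}+u^\alpha u^\beta-n^\alpha n^\beta),
\label{shell}
\ee
where the functions $e$, $p_r$ and $p_t$ depend only on $M_A$ and $s$.

The replacement (\ref{fill}) violates the harmonic condition inside the tubes. Appendix \ref{app:poisson} shows that the condition is restored by a coordinate change $x^\alpha\to x^\alpha+\lambda^\alpha$ with $\lambda^\alpha\lesssim\epsilon s/\varrho$, which preserves the assumptions. We call coordinates {\em normal} if the filled metric is harmonic in them and Eqs.~(\ref{hbound}) and (\ref{chart}) hold. From now on we use normal coordinates.

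We split the field into an emitted and an external part,
\be
h^{\alpha\beta}=h_{\cal N}^{\alpha\beta}+h_{\rm ext}^{\alpha\beta},\qquad
h_{\cal N}^{\alpha\beta}(t,{\bf x})=4\int\frac{(\Xi\tau^{\alpha\beta})(t-|{\bf x}-{\bf x}'|,{\bf x}')}{|{\bf x}-{\bf x}'|}\,d^3x' .
\label{split}
\ee
We assign to each body the ten charges
\be
E_A=\int\psi_A\tau^{00}d^3x,\quad
P_A^i=\int\psi_A\tau^{0i}d^3x,\quad
I_A^i=\int\psi_A\tau^{00}y_A^i\,d^3x,\quad
J_A^i=\epsilon^{ijk}\int\psi_Ay_A^j\tau^{0k}d^3x ,
\label{charges}
\ee
and the position ${\bf X}_A={\bf z}_A+{\bf I}_A/E_A$. We suppose that $E_A$, like $M_A$, lies between two positive multiples of $\epsilon$. Integration by parts using Eqs.~(\ref{relaxed}) expresses the charges in terms of the field in $1\le y_A\le2$. They are thus Landau-Lifshitz surface integrals, averaged over radius and taken far outside the body.

\section{Equations of motion for arbitrary bodies}
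\label{sec:arb}

We compare two systems, and write $\delta$ for the difference between a quantity in the second (primed) system and in the first.

\begin{theorem}
\label{thm1}
Let two systems satisfy A and B with the same ${\bf z}_A$, $s$, $q$ and $M_A$. Suppose that $\delta h_{\rm ext}\lesssim\Kx$, and let
\be
\Delta=\sum_A\left(|\delta E_A|+|\delta{\bf I}_A|+|\delta{\bf J}_A|+\epsilon^{-1/2}|\delta{\bf P}_A|\right)_{t=0}.
\ee
Then
\be
\delta h\lesssim K_*/\varrho^3,\qquad
\delta{\bf X}_A\lesssim K_*/\epsilon,\qquad
\mbox{where }\;K_*=q\epsilon s^2+\Delta+\Kx .
\label{result1}
\ee
\end{theorem}

To prove this, suppose that for some $K$
\be
\delta h\lesssim K/\varrho^3 .
\label{hyp}
\ee
By Eq.~(\ref{hbound}), this is true for $K=\epsilon$. We will show that it remains true when $K$ is replaced by $\kappa K+K_*$. Since $\kappa$ is a positive power of $\epsilon$, finitely many such steps give $K=K_*$.

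Write
\be
f^{\alpha\beta}=\delta\tau^{\alpha\beta},\qquad K_1=\kappa K+q\epsilon s^2,\qquad K_2=K_1+\Kx .
\ee
Let $\phi$ be any function of compact support in the ball for which all $\nabla^jD^l\phi$ are bounded. Equation (\ref{hyp}) gives $\int\phi\,\delta h\,d^3x\lesssim KL$. In $16\pi f=\partial_t^2\delta h-\nabla^2\delta h$ we can move each derivative onto $\phi$ or outside the integral. Hence
\be
\int\phi\,\partial_t^2\delta h\,d^3x\lesssim\epsilon KL,\qquad
\int\phi f\,d^3x\lesssim KL .
\label{test}
\ee

\subsection{The source}

The form of $\Lambda$, with Eqs.~(\ref{hbound}) and (\ref{hyp}), gives
\be
\delta\Lambda\lesssim\epsilon K/\varrho^6=\kappa Ks/\varrho^6 .
\label{dLambda}
\ee
The residual stresses contribute $\lesssim q\epsilon/s^3$ to $f$. It remains to compare the two shells.

Let $\zeta^i(t)$ be the separation of their central worldlines, and suppose that $\zeta^i\lesssim Z$. By Eq.~(\ref{chart}), this is true for $Z=\epsilon$. Pull the second metric back by the map $(t,x^i)\to(t,x^i+\zeta^i)$, so that the worldlines coincide. For $y\le5s$ the pulled-back metric differs from the first by
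\be
\lesssim K/s^3+\kappa Z/s .
\label{pull}
\ee
The Jacobian of the map contributes $\lesssim\epsilon^{1/2}Z$, which is included in the second term.

In units of $s$, the quantities $\ell$, $n^\alpha$ and $u^\alpha$ are found by integrating the geodesic and transport equations over a bounded interval, in a nearly flat metric. They therefore depend smoothly on the metric. By Eq.~(\ref{shell}), the two shells then differ by at most $\epsilon/s^3$ times the bound (\ref{pull}). With $W=(-g){\cal T}_A$ taken from the first system, we have near body $A$
\bea
f&=&W(t,x^i-\zeta^i)-W(t,x^i)+\frac{\delta\Lambda}{16\pi}+f_1 ,
\nonumber\\
f_1&\lesssim&\frac{\epsilon}{s^3}\left(\frac{K}{s^3}+\frac{\kappa Z}{s}+q\right),
\label{fnear}
\eea
where $f_1$ vanishes for $y>5s$.

Now multiply the $00$ component by $\psi_Ay^i$ and integrate. The first two terms give exactly $\zeta^i\int W^{00}d^3x=M_A\zeta^i[1+O(\kappa)]$. The left side is $\lesssim KL$ by Eq.~(\ref{test}), and $\delta\Lambda$ contributes $\lesssim\epsilon K/s^2$. Therefore
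\be
\epsilon\zeta^i\lesssim KL+\frac{\epsilon K}{s^2}+q\epsilon s+\kappa\epsilon Z
\lesssim\frac{K_1}{s}+\kappa\epsilon Z .
\ee
Iterating this inequality, we may take $Z=K_1/(\epsilon s)$. The displacement term in Eq.~(\ref{fnear}) is then $\lesssim\epsilon Z/s^4=K_1/s^5$, and so is $f_1$. Throughout the ball we obtain
\be
f\lesssim K_1s/\varrho^6 .
\label{fbound}
\ee

\subsection{The field}

Define $F=f-\partial_t^2\delta h/16\pi$, so that $\nabla^2\delta h=-16\pi F$. Since $\partial_t^2\delta h\lesssim\epsilon K/\varrho^5$, $F$ also obeys the bound (\ref{fbound}).

We first replace the retarded integral in Eq.~(\ref{split}) by Poisson integrals. The part $(\Xi-\sum_A\psi_A)f$ of the source is $\lesssim\epsilon K$ and lies where $\varrho=1$, so it contributes $\lesssim\epsilon K$. For the rest we use the identities
\be
16\pi\psi_Af=-\Box(\psi_A\delta h)+[\Box,\psi_A]\delta h,\qquad
16\pi\psi_AF=-\nabla^2(\psi_A\delta h)+[\nabla^2,\psi_A]\delta h .
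\label{comm}
\ee
The first terms on the right give the same field $\psi_A\delta h$ under the retarded and the Poisson integral, respectively. The commutators lie where $\varrho=1$, are $\lesssim K$, and differ from each other by $\lesssim\epsilon K$. Retardation changes their potential by $\lesssim\epsilon^{1/2}K$. Hence
\be
\delta h=4\sum_A\int\frac{(\psi_AF)(t,{\bf x}')}{|{\bf x}-{\bf x}'|}\,d^3x'+\mbox{terms}\lesssim K_2 .
\label{poisson}
\ee

By Appendix \ref{app:poisson}, the $A$th integral is $\lesssim K_1/s^3$ for $y_A\le2s$. For $y_A\ge s$ it equals its monopole and dipole terms, up to a remainder $\lesssim K_1/\varrho^3$. By Eq.~(\ref{test}), we may compute these moments with $f$ in place of $F$, at the cost of an error $\lesssim\kappa K$.

Most of the moments are small because $f$ is conserved. Indeed,
\be
\int f^{\alpha j}\partial_j\phi\,d^3x=\frac{d}{dt}\int f^{\alpha0}\phi\,d^3x-\int f^{\alpha0}\partial_t\phi\,d^3x
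\lesssim\epsilon^{1/2}KL\lesssim\kappa K .
\label{virial}
\ee
Take $\phi=\psi_Ay^i$ and $\phi=\psi_Ay^iy^j$. The terms containing $\nabla\psi_A$ are $\lesssim\epsilon K$ by Eq.~(\ref{dLambda}), so
\be
\int\psi_Af^{\alpha i}d^3x\lesssim\kappa K,\qquad
\int\psi_Af^{\alpha(i}y^{j)}d^3x\lesssim\kappa K .
\label{moments}
\ee
These play the role of virial relations. Since $f^{ij}$ is symmetric, we have $f^{ij}y^k=f^{i(j}y^{k)}+f^{j(i}y^{k)}-f^{k(i}y^{j)}$, and the second relation bounds all its first moments. Only $\delta E_A$, $\delta{\bf I}_A$ and $\delta{\bf J}_A$ remain. Outside the tubes, up to terms $\lesssim K_2/\varrho^3$,
\be
\delta h^{00}=4\sum_A\left(\frac{\delta E_A}{y_A}+\frac{\delta{\bf I}_A\cdot{\bf y}_A}{y_A^3}\right),\qquad
\delta h^{0i}=2\sum_A\frac{(\delta{\bf J}_A\times{\bf y}_A)^i}{y_A^3},\qquad
\delta h^{ij}=0 .
\label{multipole}
\ee
Inside tube $A$ the same holds with the $A$th term omitted.

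\subsection{Evolution of the charges}

Let $\Pi_A^i=\epsilon^{-1/2}\delta P_A^i$, and differentiate Eqs.~(\ref{charges}) using $\partial_\beta f^{\alpha\beta}=0$. The fluxes lie in $1\le y_A\le2$, where $f=\delta\Lambda/16\pi\lesssim\epsilon K$. Also $\delta{\bf P}_A\lesssim\kappa K$, by Eq.~(\ref{moments}). We find
\be
\delta\dot E_A\lesssim\kappa K,\qquad
\delta\dot{\bf J}_A\lesssim\kappa K,\qquad
\delta\dot I_A^i-\Pi_A^i+\dot z_A^i\,\delta E_A\lesssim\kappa K ,
\label{ode1}
\ee
and
\be
\dot\Pi_A^i=\frac1\epsilon\int\left(f^{i0}\partial_t\psi_A+f^{ij}\partial_j\psi_A\right)d^3x .
\label{ode2}
\ee

In the last integral, $f$ is linear in $\delta h$ and its first two derivatives, with coefficients $\lesssim\epsilon$. Time derivatives of $\delta h$ are there $\lesssim\epsilon^{1/2}K\le K_2$. For the other terms we substitute Eq.~(\ref{multipole}). Thus $\dot\Pi_A^i$ is a linear combination of the $\delta E_B$, $\delta{\bf I}_B$ and $\delta{\bf J}_B$ with coefficients $\lesssim1$, plus a term $\lesssim K_2$.

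Equations (\ref{ode1}) and (\ref{ode2}) therefore form a linear system of ordinary differential equations in $\bar t$, with bounded coefficients and a forcing $\lesssim K_2$. Gronwall's inequality bounds its solution, and differentiating the system bounds the derivatives:
\be
\delta E_A,\ \delta{\bf I}_A,\ \delta{\bf J}_A,\ \Pi_A^i\ \lesssim\ \Delta+K_2=\kappa K+K_* .
\ee
Inserting this in Eq.~(\ref{multipole}) gives Eq.~(\ref{hyp}) with $K$ replaced by $\kappa K+K_*$, as required. The bound on $\delta{\bf X}_A$ follows from those on $\delta{\bf I}_A$ and $\delta E_A$. This proves Theorem \ref{thm1}.

For $q=1$, the theorem assumes nothing about the shape or spin of the bodies beyond A. Their structure affects the motion only through the initial values of the ten charges, up to terms of relative order $s^2$.

\section{Equations of motion for non-spinning bodies}
\label{sec:nonspin}

The charges $E_A$ and ${\bf J}_A$ are measured at the orbital scale and include interaction terms. Structure dependence could still hide in their relation to the mass and spin of the body. We now show that it does not.

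\begin{theorem}
\label{thm2}
If both systems also satisfy C, then Eq.~(\ref{result1}) holds with
\be
K_*=q\epsilon s^2+\epsilon\sum_A\left(|\delta{\bf X}_A|+|\delta\dot{\bf X}_A|\right)_{t=0}+\Kx .
\label{result2}
\ee
\end{theorem}

If $K_*\ge\epsilon$ there is nothing to prove. Otherwise suppose that Eq.~(\ref{hyp}) holds with $q\epsilon s^2\le K\le\epsilon$. We compare the bodies at the radius where the bound on $\delta h$ equals the tidal field,
\be
R=\min\left(\tfrac12,\;10\,(K/\epsilon)^{1/5}\right).
\ee
Then $R\ge10s_1\ge10s$, and $K$ is of order $\epsilon R^5$. For $\hat r\ge R/2$ the filled and original metrics coincide, and $\gamma$, $\gamma'$ and $\delta h$ are all $\lesssim\epsilon y^2$.

First we carry the charges $Q$ of each original spacetime from $\hat r=2s_1$ to $\hat r=R$. By Eq.~(\ref{transport}), they change by $O(\epsilon^2R^5)=O(\epsilon K)$. Thus, in their respective comoving coordinates,
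\be
Q[\gamma],\ Q[\gamma']=O(q\epsilon s^2+\epsilon K)\quad\mbox{at }\hat r=R .
\ee

Next we express the second metric in the comoving coordinates of the {\em first} system, as $g'=g_S+\gamma''$. Here $\gamma''=\gamma+\delta g\lesssim\epsilon R^2$ for $\hat r$ of order $R$. Appendix \ref{app:mass} shows that this change of coordinates alters the size of the charges by at most $O(\epsilon^{1/4}K)$. Since $Q$ is linear,
\be
Q[\delta g]=Q[\gamma'']-Q[\gamma]=O(q\epsilon s^2+\epsilon^{1/4}K)\quad\mbox{at }\hat r=R .
\ee

Finally we carry $Q[\delta g]$ out to $\hat r=1$. By Eq.~(\ref{transport}), it changes by at most a constant times
\be
\int_R^1\epsilon y^2\,\frac{K}{y^3}\,dy=O(\epsilon KL).
\ee
At $\hat r=1$ the background is flat up to $O(\epsilon)$, and the comoving coordinates differ from $(t,{\bf y})$ by $O(\epsilon^{1/2})$. Up to $O(\epsilon^{1/2}K)$, therefore, $Q[\delta g]$ consists of the flat-space energy and angular momentum surface integrals of $\delta h$. By Gauss's theorem and Eqs.~(\ref{relaxed}), these are the integrals of $f^{00}$ and $\epsilon^{ijk}y^jf^{0k}$ over $y\le1$. They equal $\delta E_A$ and $\delta J_A^i$ up to $O(\epsilon K)$. We conclude that
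\be
\delta E_A,\ \delta{\bf J}_A=O(q\epsilon s^2+\epsilon^{1/4}K).
\label{EJ}
\ee

The relation ${\bf I}_A=E_A({\bf X}_A-{\bf z}_A)$ and Eqs.~(\ref{ode1}) give
\be
|\delta{\bf I}_A|+|\Pi_A^i|=O\!\left(\epsilon|\delta{\bf X}_A|+\epsilon|\delta\dot{\bf X}_A|+|\delta E_A|+\kappa K\right).
\ee
Together with Eq.~(\ref{EJ}), this bounds $\Delta$. Theorem \ref{thm1} then gives Eq.~(\ref{hyp}) with $K$ replaced by $(\kappa+\epsilon^{1/4})K+K_*$, where $K_*$ is now given by Eq.~(\ref{result2}). Starting from $K=\epsilon$, finitely many steps prove Theorem \ref{thm2}.

Our bounds include all derivatives with respect to $\bar t$, and the instant $t=0$ is arbitrary. At any instant when the two systems have the same positions and velocities, we therefore have
\be
\delta\ddot{\bf X}_A=O(qs^2+\Kx/\epsilon).
\ee
The Newtonian value of $\ddot{\bf X}_A$ is of order unity, so for equal external fields this is Eq.~(\ref{main}).

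Neither exponent can be improved. An intrinsic quadrupole moment produces a Newtonian force of relative order $s^2$. An induced one produces a force of relative order $k_2s^5$, where $k_2$ is the Love number \cite{poisson21}. Both change the periastron advance, so neither is a coordinate effect.

\section{Radiation and the post-Newtonian series}
\label{sec:PN}

\subsection{The emitted waves}

Suppose that Eq.~(\ref{hyp}) holds, and consider $\delta h_{\cal N}$ at $|{\bf x}|\ge\epsilon^{-1/2}$, with retarded time in our interval. By the first of Eqs.~(\ref{comm}), we may replace each $\psi_Af$ in the source by $[\Box,\psi_A]\delta h/16\pi$. The new source is $\lesssim K$ and vanishes near the bodies. Each successive term of its multipole expansion is therefore suppressed by $\epsilon^{1/2}$, and the terms beyond the dipole contribute $O(\epsilon K/|{\bf x}|)$.

The zeroth and first moments of the new source differ from those of $\Xi f$ by moments of $\partial_t^2(\psi_A\delta h)$, which are $\lesssim\epsilon KL$. Conservation of $f$ and Eq.~(\ref{test}) give
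\be
\int\Xi f^{ij}d^3x=\frac12\frac{d^2}{dt^2}\int\Xi f^{00}x^ix^jd^3x+O(\epsilon K)\lesssim\epsilon KL .
\ee
Likewise, Eq.~(\ref{virial}) with $\phi=\Xi x^ix^j$ gives $\int\Xi f^{ij}x^kd^3x\lesssim\epsilon^{1/2}KL$. Hence, with $K=K_*$,
\be
\delta h_{\cal N}^{ij}=O(\epsilon K_*L/|{\bf x}|).
\label{wave}
\ee
The leading quadrupole wave has amplitude $\epsilon^2/|{\bf x}|$. For $K_*=q\epsilon s^2$, the relative difference is thus $O(qs^2L)$.

\subsection{Isolated systems}

So far $h_{\rm ext}$ has been arbitrary and no series has been used. We now apply the results to the PN series of an isolated system, making the usual assumption that its integrals over the infinite past exist order by order \cite{PW,blanchet}.

The filled spacetime is an ordinary weak-field, slow-motion source. With no incoming radiation, its field $h_{\rm ext}$ is the retarded integral of the remaining source $(1-\Xi)\Lambda/16\pi$. This is computed by iteration from $h_{\cal N}$, and it begins at quadratic order. On the support of $1-\Xi$ we have $h_{\cal N}=O(\epsilon/|{\bf x}|)$ and $\delta h_{\cal N}=O(K/|{\bf x}|)$, and each derivative supplies a factor $|{\bf x}|^{-1}+\epsilon^{1/2}$. Therefore
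\be
\delta\Lambda=O\!\left(\frac{\epsilon K}{|{\bf x}|^4}+\frac{\epsilon^2K}{|{\bf x}|^2}\right).
\ee
Up to logarithms, $\delta h_{\rm ext}$ is then of order $\epsilon K$ in our ball. At distances of order a wavelength it is of order $\epsilon K/|{\bf x}|$, consistent with Eq.~(\ref{wave}).

Suppose that the two series for $h$ agree, at all times, at the orders below $K$. Then the two series for $h_{\rm ext}$ agree at the orders below $\epsilon K$. Theorem \ref{thm2}, applied on an arbitrary finite interval, raises the order of agreement of $h$. By induction, $\Kx$ can be dropped from Eq.~(\ref{result2}). Two isolated systems with the same masses, positions and velocities thus have the same PN series for the acceleration and the waveform at all relative orders below $qs^2$. Radiation reaction and tails are included, since both are contained in Eq.~(\ref{split}).

\subsection{Scaling with the size of the bodies}

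Consider a term (\ref{terms}) with $n+k<5$, for bodies that are spherical up to tides. In our units its size is $\epsilon^{n+k\sigma}$. Choose $\sigma$ irrational, and so close to $1$ that $n+k\sigma<5\sigma$. The term is then larger than the error $s^5=\epsilon^{5\sigma}$. Distinct pairs of rational numbers $(n,k)$ give distinct powers of $\epsilon$, so no other term can compensate for it. Its coefficient in normal coordinates must be the same for both systems. The same argument with $q=1$ applies to arbitrary shapes and $n+k<2$.

We may take one system to consist of fixed compact spherical bodies, whose geometry does not depend on $s$. Any dependence on $s$ left in the common equations of motion therefore comes from the choice of coordinates and the definition of position. This establishes Eq.~(\ref{range}).

At 2PN order, the first range includes the $s^{-1}$ and $s^{-5/2}$ terms of Ref.~\cite{MW}, and also the $s^{-2}$ and $s^{-7/2}$ terms left open there. At 3PN order, the second range includes the size-independent terms of Ref.~\cite{will25}. For bodies that solve the field equations, including the stresses that support them, and that satisfy A--C, those terms must cancel or be removable by a change of coordinates.

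\section{Conclusions}
\label{sec:concl}

We have shown that the motion and radiation of slowly evolving, non-spinning bodies depend on their interiors only through their masses, up to an error of the size of their quadrupole moments. For bodies that are spherical up to tides, this gives the SEP at every PN order below the fifth, whatever the strength of the internal gravity. All integrals are finite, and the only property of the nonlinear terms that we use, apart from covariance, is that they are at least quadratic.

The argument compares solutions and does not construct them. We have assumed the bounds A--C, and have not proved that exact solutions with a given equation of state obey them. Assumption A excludes non-radial oscillations on the internal dynamical timescale, which would radiate on their own. The method also does not compute the universal 4PN coefficients or test a particular regularization. It would be interesting to extend the comparison to bodies with equal Love numbers, and so to bound the structure dependence beyond the leading tidal term.

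\appendix

\section{Poisson integrals and harmonic coordinates}
\label{app:poisson}

Let $S$ be supported in $y\le2$ around one body, and let $V=\int S({\bf y}')\,|{\bf y}-{\bf y}'|^{-1}d^3y'$. We use two estimates.

(a) If $S\lesssim as/\varrho^4$, then $V\lesssim a/\varrho$.

(b) If $S\lesssim as/\varrho^6$, then $V\lesssim a/s^3$ for $y\le2s$, while for $y\ge s$
\be
V-\frac1y\int S\,d^3y'-\frac{y^i}{y^3}\int S\,y'^i\,d^3y'\lesssim\frac{a}{\varrho^3}.
\label{rem}
\ee

For $y\le2s$ both follow by rescaling ${\bf y}$ by $s$. For $y\ge s$, divide the integral at $y'=y/2$. In case (a), the inner part is $O(a/y)$ and the outer part is $O(as/y^2)$. In case (b), the Taylor remainder of the kernel in the inner part is $O(y'^2/y^3)$, and $\int|S|\,y'^2d^3y'=O(a)$. The outer part contributes $O(as/y^4)$ to each of the three terms in Eq.~(\ref{rem}).

Derivatives with respect to $\bar t$ at fixed ${\bf y}$ pass through the integrals. Spatial derivatives are bounded by the interior estimates for Poisson's equation on balls of radius proportional to $\varrho$. Estimate (a) extends to sources spread over the whole ball, by using the $\psi_A$ to split them.

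The coordinates $x^\alpha+\lambda^\alpha$ are harmonic for the filled metric if
\be
\nabla^2\lambda^\alpha=\partial_\beta h^{\alpha\beta}+\partial_t^2\lambda^\alpha
+\partial_\beta\left(h^{\beta\mu}\partial_\mu\lambda^\alpha\right).
\label{gauge}
\ee
The first term on the right vanishes unless some $y_A\le5s$, and it is $\lesssim\epsilon s^2/\varrho^4$. By (a), its potential is $\lesssim\epsilon s/\varrho$. If $\lambda^\alpha\lesssim a/\varrho$, the last two terms are $\lesssim\epsilon a/\varrho^4=\kappa as/\varrho^4$. We solve Eq.~(\ref{gauge}) by iteration, cutting off the source just outside the ball. Each step reduces the error by a factor $\kappa$, so finitely many steps make it negligible.

The solution obeys $\lambda^\alpha\lesssim\epsilon s/\varrho\le\epsilon$. It therefore preserves Eq.~(\ref{hbound}) and can be absorbed into $\xi^\alpha$ in Eq.~(\ref{chart}). For the isolated systems of Sec.~\ref{sec:PN} one takes the retarded solution, which obeys the same bound in the ball.

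\section{Mass and spin in the body's rest frame}
\label{app:mass}

\subsection{Linearized charges}

Let $\chi^\alpha$ be a Killing vector of $g_S$, and let $G_{(1)}^{\alpha\beta}[\gamma]$ be the Einstein tensor linearized about $g_S$. For any symmetric $\gamma$, one has the identity \cite{AD}
\be
\chi_\beta\,G_{(1)}^{\alpha\beta}[\gamma]=\nabla_\beta{\cal F}^{\alpha\beta},
\label{AD}
\ee
where ${\cal F}^{\alpha\beta}$ is antisymmetric and is a sum of terms $\chi\nabla\gamma$ and $\gamma\nabla\chi$. We define $Q[\gamma]$ as the four fluxes of ${\cal F}/8\pi$ through a sphere, for the time translation and the three rotations. In flat space these are the usual energy and angular momentum. They have three properties that we need.

First, if $\gamma\lesssim b$ near $\hat r=R\le1$, then $Q[\gamma]=O(Rb)$ there.

Second, $Q[\Lie_wg_S]=0$ for any vector field $w$. The left side of Eq.~(\ref{AD}) vanishes for such a perturbation, so the flux is the same on any two spheres, and $w$ can be cut off near one of them.

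Third, suppose that $g_S+\gamma_1$ and $g_S+\gamma_2$ are both vacuum between two spheres. Let $\gamma_1,\gamma_2\lesssim b(y)$ and $\gamma_2-\gamma_1\lesssim b_-(y)$. Subtracting the vacuum equations gives $G_{(1)}[\gamma_2-\gamma_1]\lesssim b\,b_-/y^2$, and hence
\be
Q[\gamma_2-\gamma_1]\Big|_{R_1}^{R_2}=O\!\left(\int_{R_1}^{R_2}b(y)\,b_-(y)\,dy\right).
\label{transport}
\ee

\subsection{Change of comoving coordinates}

In Sec.~\ref{sec:nonspin} the same metric is written as $g_S+\gamma'$ and as $g_S+\gamma''$ in two comoving coordinate systems. Both $\gamma'$ and $\gamma''$ are $\lesssim b=\epsilon R^2$ for $\hat r$ of order $R$. Measure lengths in units of $R$, and work in the region $|\hat t-\hat t_0|\le1$, $\frac12\le\hat r\le2$. Put $\mu=\epsilon/R$, so that $b\le\mu\ll1$. In this subsection all bounds include spacetime derivatives.

By Eq.~(\ref{chart}), after a constant shift of time the transition map $\Psi$ differs from the identity by $O(\mu)$. Write $\Psi=\Gamma\circ({\rm id}+w)$, where the Poincar\'e transformation $\Gamma$ is chosen so that $w_\alpha$ and $\partial_{[\alpha}w_{\beta]}$ vanish at one point. The second derivatives of $w$ are linear combinations of the first derivatives of $\Lie_w\hat\eta$. Consequently, bounds on $\Lie_w\hat\eta$ give bounds on $w$ (Korn's inequality).

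The rotation and time translation in $\Gamma$ are symmetries of $g_S$. We absorb them into $\gamma'$, which only rotates its charges and shifts the time at which they are evaluated. What remains is a boost and a spatial translation, with generator $p$. Both $p$ and $w$ are $O(\mu)$. Since $\Gamma$ preserves $\hat\eta$ exactly, the equation $g_S+\gamma''=\Psi^*(g_S+\gamma')$ gives
\be
\Lie_w\hat\eta+\Lie_p(g_S-\hat\eta)=O(b+\mu|w|+\mu^2|p|).
\label{korn}
\ee

Take the flat-space linearized Riemann tensor of this equation. The first term drops out. The second gives $\Lie_p$ of the linearized Schwarzschild curvature. Its size is at least a constant times $\mu|p|$, because no boost or spatial translation preserves the curvature invariant $48M_A^2/\hat r^6$. Thus $\mu|p|=O(b+\mu|w|)$.

Korn's inequality applied to Eq.~(\ref{korn}) now gives $|w|=O(b+\mu|w|)$. After finitely many iterations,
\be
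w=O(b),\qquad p=O\!\left(\min(b/\mu,\,\mu)\right).
\ee
The terms of second order in the transformation are of size $|w|^2$, $\mu(|p|+|w|)^2$ and $b(|p|+|w|)$. Therefore
\be
\gamma''=\gamma'+\Lie_{p+w}\,g_S+O(b|p|+b^2).
\ee
The Lie derivative carries no charge. Restoring units, and recalling that $K$ is of order $\epsilon R^5$, we obtain
\be
Q[\gamma'']-Q[\gamma']=O(Rb|p|+Rb^2)
=O\!\left(K\min\left(R,\frac{\epsilon}{R^3}\right)+\epsilon K\right)=O(\epsilon^{1/4}K).
\ee

\section{The local metric of a fluid star}
\label{app:star}

We recall the standard perturbative reasoning \cite{damour83,TH,poisson21} that leads to assumption C with $q=s^3$ for a compact star. It explains the assumption, and is not used in the proofs.

Measure lengths in units of the star's mass. Suppose that the metric and the fluid variables can be expanded about a static, spherical, barotropic star, with coefficients that depend on $\bar t$. Let the flow be irrotational and the baryon number fixed. Let $\epsilon^j\gamma_j$ be the first correction that cannot be removed by a change of coordinates. Time derivatives are of order $\epsilon^{3/2}$ in these units, so $\gamma_j$ solves the stationary linearized equations. Since $h=O(\epsilon)$ at $\hat r\sim1/\epsilon$, $\gamma_j$ grows no faster than $\hat r^{\,j-1}$, up to logarithms.

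The monopole part of $\gamma_j$ does not change the mass, because the baryon number is fixed. Its odd-parity dipole carries no spin, because the flow is irrotational. Its even-parity dipole is a change of coordinates outside the star \cite{CT}. A regular solution of multipole order $l\ge2$ grows as $\hat r^{\,l}$, provided that the star's Love numbers are finite \cite{love}. Hence $j\ge3$, and the leading correction is the quadrupole tide $\epsilon^3\hat r^2$, which is $\epsilon y^2$ in orbital units.

The mass and spin can first change at second order in the tidal field. The change is of relative order $\epsilon^6$, well within the tolerance of Eq.~(\ref{nospin}).

\end{document}
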